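# Steps at all scales in the subsystem information capacity of a quasiperiodic critical phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Dong and Zhang indicate that the steady-state subsystem information capacity (SIC) in the critical phase of the generalized Aubry-André-Harper model is a ramp with steps. We prove that the steps persist in the thermodynamic limit and become arbitrarily steep. The result holds for almost every point of the critical phase, every phase offset and most encoding sites. At resolution $1/M$, the SIC rises by at least $c/\ln M$ on a set of subsystem sizes of relative length $M^{-\alpha}$, for every number-conserving Gaussian initial state. The profile nevertheless has no initial jump. At infinite temperature the rise is at least a constant and there are no jumps anywhere, as in a devil's staircase. The steps come from the zeros of the hopping in real space, and the absence of trapping from those in momentum space. The same argument shows that most eigenstates have a fractal dimension strictly between zero and one.

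## I. Introduction

Quasiperiodic chains can have extended, localized or critical eigenstates [1]. In the generalized Aubry-André-Harper (GAAH) model, also called the extended Harper model, the critical states fill an open region of parameters [2]. There the hopping has incommensurately distributed zeros (IDZs), which act as weak links [3,4].

The subsystem information capacity (SIC) measures how much of a qubit encoded at one site can later be recovered from a surrounding interval [5]. Its steady-state profile is a ramp in extended phases and jumps at small sizes when localized states are present [5,6]. Dong and Zhang [7] found numerically that the GAAH critical phase gives a ramp with steps, and attributed the steps to the IDZs. This leaves open whether the steps survive on large rings. The weakest link within a distance $\ell$ typically has strength of order $1/\ell$, and this gives no direct bound on the leakage over an infinite time.

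The rigorous work we know of concerns spectra and finite times. The spectrum in the critical phase is singular continuous for almost every phase offset [8], and its Hausdorff dimension is at most $1/2$ [9]. Li and You proved diffusive spreading at the Aubry-André critical point for almost every frequency [10]. The last two results also cut the chain at weak links. Critical wave packets and their late-time profiles have been studied numerically and by scaling arguments [11,12], and Ref. [13] describes the GAAH critical phase heuristically through a hierarchy of mirror structures.

In this work we prove infinite-time bounds that are uniform in the system size. They show that the ramp has steps of diverging slope, and that the information is not trapped near its source. The main tool is a resolvent estimate whose length scale is set by the density of states. It implies that a particle injected into a well-isolated subregion retains a finite probability of occupying a copy of that subregion forever.

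Section II defines the model and Sec. III states the results. Section IV derives them from the IDZs. Section V compares with other phases, and Sec. VI discusses what remains open. Three auxiliary results are proved in the Appendixes.

## II. Generalized Aubry-André-Harper model

Let $L$ be a Fibonacci number and $\beta L$ the preceding one. On a ring of $L$ sites consider

$$
H(\theta,\kappa)=\sum_j\Big[t(x_j)e^{2\pi i\kappa}|j+1\rangle\langle j|+{\rm H.c.}\Big]+V\sum_j\cos 2\pi(\theta+\beta j)\,|j\rangle\langle j| ,\tag{1}
$$

where $t(x)=J+\mu\cos2\pi x$ and $x_j=\theta+\beta(j+\tfrac12)$. The model of Ref. [7] has $J=1$ and twist $\kappa=0$. We call $\theta+\beta j$ the *phase* of site $j$. The phases fill a grid of spacing $1/L$ on the circle. For $\mu>0$ at most two bonds vanish, so every eigenvalue has multiplicity at most two.

The model has an Aubry duality. Put $u=\sum_je^{2\pi i(\theta+\beta j)}|j\rangle\langle j|$ and $v=e^{2\pi i\kappa}\sum_j|j+1\rangle\langle j|$. Since $uv=e^{2\pi i\beta}vu$,

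$$
H=J(v+v^\dagger)+\Big\{u\Big[\tfrac V2+\tfrac\mu2\big(e^{-i\pi\beta}v+e^{i\pi\beta}v^\dagger\big)\Big]+{\rm H.c.}\Big\}.
$$

In the basis $|\hat l\rangle=L^{-1/2}\sum_je^{2\pi i\beta lj}|j\rangle$, the operator $u$ is a shift and $v$ is diagonal. Hence $H$ has the form (1) again, with

$$
J\leftrightarrow V/2,\qquad(\theta,\kappa)\to(-\kappa,\theta).\tag{2}
$$

For $J=1$, the critical phase is $\mu>1$, $0<V<2\mu$. In this region the hopping has zeros $\pm\xi$ and the dual hopping has zeros $\pm\hat\xi$, where

$$
\cos2\pi\xi=-1/\mu,\qquad\cos2\pi\hat\xi=-V/(2\mu),\qquad \xi,\hat\xi\in(\tfrac14,\tfrac12).
$$

Write $|x|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. We use two standard properties of Fibonacci ratios:

- **(F1)** $|d\beta|_{\mathbb T}\ge1/(3d)$ for integers $0<d<L$.
- **(F2)** If $N\le L$, every arc of length $4/N$ contains one of any $N$ consecutive multiples of $\beta$.

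The letter $C$ denotes absolute constants, and $\Pi_A$ projects onto a set of sites $A$.

## III. Subsystem information capacity

### A. Steady-state SIC

A reference fermion mode $R$ forms a one-particle Bell pair with the encoding site $s$. The other sites start in any number-conserving Gaussian state, which we call the *background*. Examples are the domain-wall and Néel states of Ref. [7] and the maximally mixed (infinite-temperature) state.

Let $A_x$ be the interval of $x$ sites grown alternately to the right and left of $s$. The SIC, in bits, is

$$
{\rm MI}(x,t)=S_{A_x}+S_R-S_{A_xR}.
$$

Its infinite-time average is $\overline{\rm MI}(x)$, which is nondecreasing in $x$.

Fix $0<\epsilon<1$. The positive constants $c,\alpha,\gamma,M_0$ below depend only on $\epsilon$. For every integer $M$ with $M_0\le M\le L$, Sec. IV C defines an explicit set $\mathcal T_{L,M}\subset(\frac14,\frac12)$ with two properties:

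- Its complement has Lebesgue measure at most $M^{-\alpha}$.
- Almost every number in $(\frac14,\frac12)$ belongs to $\mathcal T_{L,M}$ for all large $L$ and all $M$ with $(\ln L)^\gamma\le M\le L$.

**Theorem 1.** *Let $(\mu,V)$ be in the critical phase, and let $\theta$ be arbitrary.*

*(a) Steps. Suppose $\xi\in\mathcal T_{L,M}$. For all but $\epsilon L$ sites $s$ there is a set $\mathcal X_s$ of subsystem sizes, consisting of at most $M$ intervals, such that*

$$
|\mathcal X_s|\le M^{-\alpha}L,\qquad\sum_{x\in\mathcal X_s}\big[\overline{\rm MI}(x)-\overline{\rm MI}(x-1)\big]\ge\frac c{\ln M}\tag{3}
$$

*for every background. At infinite temperature the sum is at least $c$.*

*(b) No trapping. Suppose $\hat\xi\in\mathcal T_{L,M}$. For all but $\epsilon L$ sites $s$ and every background, $\overline{\rm MI}(x)\le\epsilon$ for $x\le L/M$. At infinite temperature, $\overline{\rm MI}(x')-\overline{\rm MI}(x)\le\epsilon$ whenever $0\le x'-x\le L/M$.*

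The mean slope on $\mathcal X_s$ thus exceeds that of a linear ramp by a factor of order at least $M^\alpha/\ln M$. At infinite temperature, (a) rules out an absolutely continuous profile as $M$ grows. Part (b), applied with a smaller $\epsilon$, forces the rise in (a) to be shared among more and more steps.

For an eigenvector $\psi$, let ${\rm IPR}=\sum_j|\psi_j|^4$ be its inverse participation ratio.

**Theorem 2.** *If $\xi,\hat\xi\in\mathcal T_{L,L}$, then all but $\epsilon L$ vectors of any orthonormal eigenbasis satisfy*

$$
L^{-1+\alpha}\le{\rm IPR}\le L^{-\alpha}.
$$

The map $(\mu,V)\mapsto(\xi,\hat\xi)$ is a diffeomorphism. Both theorems therefore apply at almost every point of the critical phase, for all large $L$ and $(\ln L)^\gamma\le M\le L$.

### B. Reduction to one particle

Let $p_A=\|\Pi_Ae^{-iHt}|s\rangle\|^2$, and let $\bar P(s,A)$ be its infinite-time average. With $h$ the binary entropy, define

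$$
f(p)=2-2h\Big(\frac{1+\sqrt p}2\Big)=\frac1{\ln2}\sum_{n\ge1}\frac{p^n}{n(2n-1)}.
$$

This function is convex, with $f'\ge1$, $f(0)=0$ and $f(1)=2$.

**Proposition 1.** *The following hold at every time and for every background.*

*(a) The mutual information between $A$ and $R$ satisfies $f(p_A)\le{\rm MI}\le2-f(1-p_A)$. At infinite temperature ${\rm MI}=f(p_A)$.*

*(b) Build up the ring in $N\ge2$ successive layers. If some of the layers carry total probability $p$, the increments of ${\rm MI}$ across them sum to at least $p^{3/2}/(16\lceil\log_2N\rceil)$.*

The proof is in Appendix A. By Jensen's inequality, these bounds also hold for time averages.

## IV. Fragmentation by IDZs

### A. Locality of the resolvent

Let $\mathcal H_\theta$ be the infinite periodic chain whose Bloch Hamiltonians are $H(\theta,\kappa)$. For real $E$ and $\omega>0$, set

$$
G=\omega(H-E-i\omega)^{-1},\qquad\mathcal G_\theta=\omega(\mathcal H_\theta-E-i\omega)^{-1}.
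$$

Both have norm at most one. The trace ${\rm Tr}\,G^\dagger G$ counts the levels near $E$ with a Lorentzian weight.

**Proposition 2.** *Let $q\le L$ be a Fibonacci number, and suppose ${\rm Tr}\,G^\dagger G\ge19L/q$ at some $(\theta,\kappa)$. Then for all $\theta,\theta'$ and all integers $y$ and $N\ge1$,*

$$
\|\Pi_{\ge y+N}\,\mathcal G_\theta\,\Pi_{\le y}\|\le e^{-\lfloor N/q\rfloor},\tag{4}
$$

$$
\|\mathcal G_\theta-\mathcal G_{\theta'}\|\le40q\,|\theta-\theta'|_{\mathbb T}.\tag{5}
$$

Appendix B proves this for all real $J,\mu,V$. Since $\mathcal G_\theta$ is symmetric, (4) also holds with the projectors exchanged.

The Combes-Thomas estimate [14] gives decay over a length $1/\omega$. Here the length is $q$, which can be taken of the order of the inverse density of levels in the energy window. No knowledge of the fractal spectrum is required.

### B. Isolated subregions

This subsection applies to any Hamiltonian (1) with $\mu>0$ whose hopping has zeros $\pm\xi$, at any twist. Suppose that a positive integer $\ell$ and a number $r$ satisfy

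$$
|2\xi-\ell\beta|_{\mathbb T}\le r,\qquad r\ge1/L,\qquad \ell r\le1/12.\tag{6}
$$

Whenever $|x_j+\xi|_{\mathbb T}\le r$, we also have $|x_{j+\ell}-\xi|_{\mathbb T}\le2r$. The interval $B=\{j+1,\dots,j+\ell\}$ then has a weak link at each end, and we call it a *subregion*. By (F1), left ends of distinct subregions are at least $1/(6r)$ apart. Let $\Omega$ be the union of all subregions. Its density is of order $\ell r$.

**Proposition 3.** *Let $0<\lambda\le1$.*

*(a) Apart from at most $C\ell rL/\sqrt\lambda$ exceptional eigenvalues, counted with multiplicity, every eigenvector satisfies*

$$
\sum_{j\in\Omega}w_j|\psi_j|^2\le\lambda\sum_jw_j|\psi_j|^2\tag{7}
$$

*for all positive weights on the ring with $|\ln(w_{j+1}/w_j)|\le r/2$.*

*(b) For all but $C\sqrt\lambda\,\ell rL$ sites $s\in\Omega$, we have $\bar P(s,\Omega)\ge\lambda/2$.*

The lower bound in (b) does not depend on the density of $\Omega$, however small that is.

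*Proof.* Take a Fibonacci number $q$ with $21\le q\le1/(200r)$. Let $\mathcal N$ be the normalized eigenvalue counting measure of the ring. For each eigenvalue $E$, choose $\omega$ so that

$$
\int\mathcal L_E\,d\mathcal N=\frac{19}q,\qquad \mathcal L_E(E')=\frac{\omega^2}{(E'-E)^2+\omega^2}.
$$

This is possible because the integral increases continuously from at most $2/L$ to $1$. Proposition 2 applies at $(E,\omega)$.

*Exceptional energies.* Put $\theta_*=-\xi-\beta/2$, so that the bond $(0,1)$ of $\mathcal H_{\theta_*}$ vanishes. Let $\nu$ be the sum of its spectral measures at sites $1,\dots,\ell$. The total mass of $\nu$ is $\ell$. Call $E$ exceptional if $\int\mathcal L_E\,d\nu>1/4$.

A Lorentzian is a positive superposition of indicators of intervals centered at $E$. Each exceptional $E$ is therefore the center of an interval $I$ with $\nu(I)>(q/76)\mathcal N(I)$. A minimal subcover by such intervals covers each point at most twice. Hence there are at most $152\,\ell L/q$ exceptional eigenvalues.

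*One subregion.* Let $E$ be nonexceptional, and translate a subregion to $B=\{1,\dots,\ell\}$. The translated phase is within $r$ of $\theta_*$. We have

$$
\|\mathcal G_{\theta_*}\Pi_B\|^2\le\int\mathcal L_E\,d\nu\le\tfrac14,
$$

so (5) gives $\|\Pi_B\mathcal G\Pi_B\|\le\frac12+40qr\le0.7$.

Either boundary bond of $B$ can be made to vanish by changing the phase by at most $2r$. By (5), the block of $\mathcal G$ connecting $B$ to either side has norm at most $80qr$.

Divide each side into consecutive intervals $D_0,D_1,\dots$ of length $\lceil1/r\rceil$, starting next to $B$. For $d\ge1$, (4) bounds $\|\Pi_B\mathcal G\Pi_{D_d}\|$ by $e^{-d\lfloor1/(qr)\rfloor}\le qr\,e^{-2d}$. Thus

$$
\|\Pi_B\mathcal G\Pi_{D_d}\|\le80qr\,e^{-2d}\qquad(d\ge0).
$$

An eigenvector $\psi$ with energy $E$ extends to a bounded solution $\Psi_j=e^{-2\pi i\kappa j}\psi_j$ on the infinite chain, and $\mathcal G\Psi=i\Psi$. Project this equation onto $B$ and absorb the diagonal block on the left. The Cauchy-Schwarz inequality then gives

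$$
\|\Pi_B\Psi\|^2\le C(qr)^2\sum_{j\in\mathbb Z}e^{-r\,{\rm dist}(j,B)}|\Psi_j|^2.\tag{8}
$$

*All subregions.* The condition on the weights implies $\max_Bw\le Cw_je^{r\,{\rm dist}(j,B)/2}$. The spacing of the subregions implies $\sum_Be^{-r\,{\rm dist}(j,B)/2}\le C$ for each $j$. Multiply (8) by $\max_Bw$ and sum over the subregions in one period. This gives (7) with $\lambda$ replaced by $C_1(qr)^2$, where we may take $C_1\ge200^2$.

Put $q_*=\sqrt{\lambda/C_1}/r$. If $q_*\ge42$, choosing a Fibonacci number $q\in(q_*/2,q_*]$ proves (a). If $q_*<42$, the asserted bound exceeds $L$ for large $C$, and (a) is trivial.

For (b), let $P_E$ be the spectral projectors. Choose an eigenbasis $\psi_m$ that diagonalizes $\sum_EP_E\Pi_\Omega P_E$, and let $o_m=\|\Pi_\Omega\psi_m\|^2$. Then

$$
\bar P(s,\Omega)=\sum_m|\psi_m(s)|^2o_m .
$$

Part (a) with $w\equiv1$ gives

$$
\sum_{m:\,o_m\le\lambda}o_m\le\int_0^\lambda\#\{m:o_m>z\}\,dz\le C\sqrt\lambda\,\ell rL .
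$$

If $\bar P(s,\Omega)<\lambda/2$, then $\sum_{m:\,o_m\le\lambda}|\psi_m(s)|^2>1/2$. Summing this over such $s\in\Omega$ proves (b). ∎

### C. Hierarchy of subregions

Set $K=1024$, and let $\delta\le1/60$ be a small number, to be fixed below in terms of $\epsilon$. Define

$$
\Lambda=K/\delta,\qquad n=\Big\lfloor\frac{\ln(M/K)}{\ln\Lambda}\Big\rfloor,\qquad Q_k=L\Lambda^{-k},\qquad r_k=\delta/Q_k\quad(1\le k\le n).
$$

Then $r_k\ge K/L$ and $Q_n\ge KL/M$. For large $M_0$ we also have $n\ge\ln M/(2\ln\Lambda)$.

A *comb of scale $k$* is a union of arcs of half-width $r_k$ centered at $x_*+j\beta$. Here $x_*$ is arbitrary, and $j$ runs over a block of between $Q_k/4$ and $2Q_k$ consecutive integers. Combs of different scales are nearly independent in the following sense.

**Lemma 4.** *Choose one comb for each of $N$ distinct scales. Let $x$ be uniform on the circle, or on at least $M$ consecutive points of a grid of spacing $1/L$. The number of combs containing $x$ lies stochastically between ${\rm Bin}(N,a\delta)$ and ${\rm Bin}(N,b\delta)$, where $a=1/256$ and $b=25$.*

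The proof is in Appendix C. We use the lemma with the Chernoff bound

$$
\Pr[{\rm Bin}(N,p)\le Np/2]\le e^{-Np/8}.\tag{9}
$$

Call scale $k$ *resonant* for $\xi$ if $|2\xi-\ell_k\beta|_{\mathbb T}\le r_k$ for some integer $\ell_k\in(Q_k,2Q_k]$. Define $\mathcal T_{L,M}$ as the set of $\xi$ with at least $a\delta n/2$ resonant scales.

Resonance means that $2\xi$ lies in a comb. By Lemma 4 and (9), the complement of $\mathcal T_{L,M}$ has measure at most $e^{-a\delta n/8}\le M^{-\alpha}$ for small $\alpha$.

The set depends on $M$ only through $n$. For large $\gamma$, the union of the complements over $M\ge(\ln L)^\gamma$ thus has measure $O((\ln L)^{-2})$. This is summable over Fibonacci numbers, and the Borel-Cantelli lemma gives the second property claimed in Sec. III A.

Each resonant scale satisfies (6), with $\ell_kr_k\le2\delta$, and defines a set $\Omega_k$. Its *core* consists of the sites at positions between $\ell_k/4$ and $3\ell_k/4$ within a subregion. A site lies in $\Omega_k$, or in its core, exactly when its phase lies in a corresponding comb of scale $k$.

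Below, $N\ge a\delta n/2$ is the number of resonant scales.

### D. Steps in the steady state

*Proof of Theorem 1(a).* For a site $s$, let $\mathcal K_s$ be the set of resonant scales with

$$
s\in\Omega_k\quad\text{and}\quad\bar P(s,\Omega_k)\ge\lambda/2.
$$

Take $s$ uniformly at random. By Lemma 4 and (9), it lies in more than $a\delta N/2$ of the sets $\Omega_k$, except with probability $e^{-a\delta N/8}$. This probability is at most $\epsilon/2$ for large $M_0$.

By Proposition 3(b), the expected number of these scales that fail the second condition is at most $C\sqrt\lambda\,\delta N$. Fix $\lambda$, depending only on $\epsilon$, so that $4C\sqrt\lambda/a\le\epsilon/2$. Markov's inequality shows that all but $\epsilon L$ sites satisfy

$$
|\mathcal K_s|\ge a\delta N/4\ge a^2\delta^2n/8.\tag{10}
$$

Fix such a site. Let $Z(j)$ count the scales $k\in\mathcal K_s$ with $j\in\Omega_k$, and put

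$$
Y_s=\{j:Z(j)\ge\lambda|\mathcal K_s|/4\}.
$$

Under the distribution $\bar P(s,\cdot)$, the mean of $Z$ is at least $\lambda|\mathcal K_s|/2$. Since $Z\le|\mathcal K_s|$, it follows that

$$
\bar P(s,Y_s)\ge\lambda/4 .
$$

Now require $(b\delta)^{\lambda/4}\le1/4$. Under the uniform distribution, Lemma 4 gives

$$
|Y_s|/L\le2^{|\mathcal K_s|}(b\delta)^{\lambda|\mathcal K_s|/4}\le2^{-|\mathcal K_s|}.
$$

By (10), this is at most $M^{-\alpha}/2$ for small $\alpha$ and large $M_0$.

Every endpoint of $Y_s$ is an endpoint of a subregion. The total number of subregions is at most $\sum_k3r_kL\le6\delta\Lambda^n\le M$, so $Y_s$ consists of at most $M$ intervals.

Let $\mathcal X_s$ contain those $x$ for which the site added to $A_{x-1}$ is at the same distance from $s$ as some site of $Y_s$. It consists of at most $M$ intervals and has at most $2|Y_s|$ elements. The corresponding layers contain $Y_s$.

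Proposition 1(b), with at most $2M+1$ layers, gives (3). At infinite temperature, $f'\ge1$ gives the lower bound $\lambda/4$. ∎

### E. Fractal eigenstates and absence of trapping

The next statement holds for any Hamiltonian covered by Sec. IV B, and in particular for the dual one.

**Proposition 5.** *Suppose $\xi\in\mathcal T_{L,M}$. There is $\alpha'=\alpha'(\delta)>0$ such that all but $C\sqrt\delta\,L$ vectors of any orthonormal eigenbasis have the following property. For some set $Y$ of sites,*

- *the weight of the vector outside $Y$ is at most $M^{-\alpha'}$;*
- *$Y$ contains at most $M^{1-\alpha'}$ of any $M$ sites with consecutive phases.*

*Proof.* Apply Proposition 3(a) at each resonant scale with $\lambda=a\delta/8$. Each scale has at most $C\sqrt\delta\,L$ exceptional eigenvalues. By Markov's inequality, all but $2C\sqrt\delta\,L$ eigenvalues are nonexceptional on a set $\mathcal K$ of at least $N/2$ scales. Let $\psi$ belong to one of them.

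For $k\in\mathcal K$, choose a function $\varphi_k$ with values in $[1,2]$ that equals $1$ outside $\Omega_k$ and $2$ on its core. Interpolating $\ln\varphi_k$ linearly, we can make it change by at most $4/Q_k$ between neighbors. The logarithm of a product of $\varphi_{k'}$ with $k'<k$ then changes by at most $8/(\Lambda Q_k)\le r_k/2$. Such a product is an admissible weight in (7) at scale $k$.

Since $\varphi_k\le1+\mathbb 1_{\Omega_k}$, removing the factors in decreasing order of $k$ gives

$$
\sum_j|\psi_j|^2\prod_{k\in\mathcal K}\varphi_k(j)\le(1+\lambda)^{|\mathcal K|}.
$$

Let $Y$ be the set of sites lying in at most $a\delta|\mathcal K|/2$ of the cores with $k\in\mathcal K$. The weight outside $Y$ is at most

$$
(1+\lambda)^{|\mathcal K|}\,2^{-a\delta|\mathcal K|/2}\le e^{-a\delta|\mathcal K|/8}.
$$

By Lemma 4 and (9), the same number bounds the density of $Y$ among $M$ consecutive phases. Finally, $|\mathcal K|\ge a\delta n/4$ makes this number a negative power of $M$. ∎

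*Proof of Theorem 2.* Take $M=L$ in Proposition 5. The Cauchy-Schwarz inequality on $Y$ gives

$$
{\rm IPR}\ge(1-L^{-\alpha'})^2L^{-1+\alpha'}.
$$

For the upper bound we work at general $M$, with $\hat\xi\in\mathcal T_{L,M}$. Apply Proposition 5 in the dual basis, and let $\hat\Pi$ project onto the resulting set $Y$. The operator $W=\sum_je^{2\pi ij/L}|j\rangle\langle j|$ permutes the dual basis and shifts each dual phase by $1/L$. The density bound on $Y$ therefore gives

$$
\frac1M\sum_{d=0}^{M-1}\|\hat\Pi W^d\psi\|^2\le M^{-\alpha'}.
$$

Also $|\langle\psi|W^d|\psi\rangle|\le\|\hat\Pi W^d\psi\|+M^{-\alpha'/2}$. Thus all but $C\sqrt\delta\,L$ eigenvectors obey

$$
\frac1M\sum_{d=0}^{M-1}|\langle\psi|W^d|\psi\rangle|^2\le4M^{-\alpha'}.\tag{11}
$$

For $M=L$, the left side equals the IPR by Parseval's identity. Taking $\delta$ small, $\alpha<\alpha'$ and $M_0$ large completes the proof. ∎

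*Proof of Theorem 1(b).* The Fejér kernel $\sum_{|d|<M}(1-|d|/M)e^{2\pi idy/L}$ is nonnegative, and is at least $4M/\pi^2$ for $|y|\le L/(2M)$. Sum it against $|\psi_j|^2|\psi_{j'}|^2$ with $y=j-j'$, and use (11). The weight of $\psi$ on an interval of diameter at most $L/(2M)$ is then at most $\pi\sqrt2\,M^{-\alpha'/2}$. Hence

$$
\|\Pi_I\psi\|^2\le9M^{-\alpha'/2}
$$

for every interval $I$ of at most $L/M$ sites.

Because multiplicities are at most two,

$$
\bar P(s,I)\le2\sum_m|\psi_m(s)|^2\,\|\Pi_I\psi_m\|^2 .
$$

By Markov's inequality, the eigenvectors excluded from (11) have total weight at most $C\sqrt\delta/\epsilon$ at all but $\epsilon L$ sites. At those sites, for all such $I$,

$$
\bar P(s,I)\le C\sqrt\delta/\epsilon+18M^{-\alpha'/2}.
$$

The right side is as small as we wish if we take $\delta$ small and then $M_0$ large. The upper bound in Proposition 1(a) proves the first assertion.

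For the second, $A_{x'}\setminus A_x$ consists of at most two such intervals. Convexity gives $f(p+p')-f(p)\le2-f(1-p')$, which is concave in $p'$ and vanishes at $p'=0$. Averaging over time proves the assertion. ∎

All conditions on $\delta$ were upper bounds depending only on $\epsilon$, so one choice serves for both theorems.

## V. Comparison with other phases

The two parts of Theorem 1 exclude the other profiles reported in Refs. [5–7].

A ramp of slope $O(1/L)$, as seen in extended phases, rises by only $O(M^{-\alpha})$ on $\mathcal X_s$. This violates part (a). An initial jump, as seen in localized and mobility-edge phases, violates part (b).

The proof of (a) uses real-space zeros, which exist for $\mu>1$. The proof of (b) uses momentum-space zeros, which exist for $V<2\mu$. These two inequalities are exactly the ones that define the critical phase.

## VI. Discussion and conclusions

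We have proved that, for almost every point of the GAAH critical phase, the steady-state SIC has steps of diverging steepness and no initial jump. This extends the numerical observation of Ref. [7] to arbitrarily large rings and all number-conserving Gaussian backgrounds.

The proof also refines the bottleneck picture. Information may leave the subregion in which it was encoded. What persists is a finite probability of being in some copy of that subregion, and the steps arise from combining this constraint over many scales.

The results have four limitations.

1. They require the hopping zeros to satisfy an arithmetic condition. The value $\mu=2$ used in much of Ref. [7] has $\xi=1/3$, and (F1) shows that it has no resonant scale. It is not covered.
2. The constants are far from optimal, so the bounds are not quantitative at $L=610$.
3. We locate a definite part of the rise on the steps, not all of it. Whether the staircase is complete remains open, as does the removal of $\ln M$ for pure backgrounds.
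4. We do not treat interactions or the finite-time subregion echoes of Ref. [7].

## Appendix A: Proof of Proposition 1

Let $\Gamma$ be twice the correlation matrix of the chain minus the identity, so that $\|\Gamma\|\le1$. Put $\psi=e^{-iHt}|s\rangle$. Up to the phase of $R$, the corresponding matrix on $AR$ is

$$
\begin{pmatrix}\Gamma_A&\psi_A\\ \psi_A^\dagger&0\end{pmatrix}.
$$

Each eigenvalue $g$ of such a matrix contributes $h((1+g)/2)$ to the entropy [15], and

$$
h\Big(\frac{1+g}2\Big)\ln2=\frac12\int_1^\infty\ln\frac{\sigma^2-g^2}{\sigma^2-1}\,d\sigma .
$$

Taking the Schur complement with respect to $R$ yields

$$
{\rm MI}\,\ln2=-\frac12\sum_\pm\int_1^\infty\ln\Big(1-\frac{F_A^\pm}\sigma\Big)d\sigma,\qquad F_A^\pm=\psi_A^\dagger(\sigma\pm\Gamma_A)^{-1}\psi_A.\tag{A1}
$$

(a) We have

$$
\tfrac12(F_A^++F_A^-)=\psi_A^\dagger\,\sigma(\sigma^2-\Gamma_A^2)^{-1}\psi_A\ge p_A/\sigma .
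$$

Jensen's inequality gives ${\rm MI}\ln2\ge-\int_1^\infty\ln(1-p_A/\sigma^2)\,d\sigma=f(p_A)\ln2$. Equality holds for $\Gamma=0$, which is infinite temperature.

For the upper bound, purify the background by a Gaussian state and include the extra modes in the complement of $A$. The mutual informations of $R$ with $A$ and with its complement sum to $2$ [5]. Now apply the lower bound to the complement.

(b) Fix $\sigma>1$ and a sign. Let $A_k$ be the union of the first $k$ layers, and let $\Pi_k$ project onto layer $k$. Put $y_0=0$ and $y_k=(\sigma\pm\Gamma_{A_k})^{-1}\psi_{A_k}$, extended by zero. The Schur complement of layer $k$ is positive and at most $\sigma+1$, so

$$
F^\pm_{A_k}-F^\pm_{A_{k-1}}\ge\frac{\|\Pi_k(\psi\mp\Gamma y_{k-1})\|^2}{\sigma+1}.\tag{A2}
$$

In the inner product defined by $\sigma\pm\Gamma$, the $y_k$ are orthogonal projections of one vector onto nested subspaces. Their increments are therefore orthogonal, with squared norms summing to at most $1/(\sigma-1)$. For disjoint blocks $I$ of indices, the sums $y_I$ of the increments over $I$ thus satisfy

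$$
\sum_I\|y_I\|^2\le(\sigma-1)^{-2}
$$

in the ordinary norm.

We now use the Rademacher-Menshov dyadic decomposition. Write $\{1,\dots,k-1\}$ as a union of dyadic blocks according to the binary digits of $k-1$. There are $m=\lceil\log_2N\rceil$ block lengths. A block is used only by those $k$ in the next block of the same length, so each length contributes a vector of norm at most $1/(\sigma-1)$. Consequently

$$
\Big(\sum_k\|\Pi_k\Gamma y_{k-1}\|^2\Big)^{1/2}\le\frac m{\sigma-1}.
$$

For $p>0$ and $\sigma\ge\sigma_0=1+2m/\sqrt p$, the sum of (A2) over the chosen layers is therefore at least $p/[4(\sigma+1)]$. For all other $\sigma$ it is nonnegative. By (A1), the increments of ${\rm MI}\ln 2$ sum to at least

$$
\int_{\sigma_0}^\infty\frac{p\,d\sigma}{4\sigma(\sigma+1)}\ge\frac p{4(\sigma_0+1)}\ge\frac{p^{3/2}}{16m}.\qquad∎
$$

## Appendix B: Proof of Proposition 2

Define

$$
g(\theta)={\rm Im}\,\mathcal G_\theta(0,0)=\|\mathcal G_\theta|0\rangle\|^2 .
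$$

The corresponding quantity at site $j$ is $g_j=g(\theta+j\beta)$. We first show that every $q$ consecutive values $g_j$ have sum at least $2$.

*Mean of $g$.* A gauge transformation moves the twist onto one bond. Changing $\kappa$ is then a perturbation with at most one positive and one negative eigenvalue, so it changes the eigenvalue counting function by at most $1$. By (2), the same is true of changing $\theta$.

A Lorentzian of height one has total variation $2$. Hence ${\rm Tr}\,G^\dagger G$ varies by at most $4$ over all $(\theta,\kappa)$, and

$$
\int_0^1g\,d\theta=\frac1L\iint{\rm Tr}\,G^\dagger G\,d\theta\,d\kappa\ge\frac{19}q-\frac4L\ge\frac{15}q.\tag{B1}
$$

*Variation of $g$.* A related low-rank argument bounds the variation of eigenvalues in Ref. [9]. The Bloch matrix of an $L$-periodic operator $\mathcal B$ is

$$
B(\kappa)_{jl}=\sum_{x\equiv j\ ({\rm mod}\,L)}e^{2\pi i\kappa(x-l)}\mathcal B(x,l),
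$$

and $\|\mathcal B\|=\sup_\kappa\|B(\kappa)\|$. With $X$ the position operator, $\partial_\kappa G$ is the Bloch matrix of

$$
2\pi i[X,\mathcal G]=2\pi i\sum_{y\in\mathbb Z}\big(\Pi_{>y}\mathcal G\Pi_{\le y}-\Pi_{\le y}\mathcal G\Pi_{>y}\big).
$$

Only one bond crosses the cut at $y$. By the resolvent identity, each of the two terms in the summand has rank at most one, and its norm is at most one.

The sum of the $L$-translates of a rank-one operator $|\chi\rangle\langle\chi'|$ has Bloch matrix $|\tilde\chi(\kappa)\rangle\langle\tilde\chi'(\kappa)|$, where the tilde denotes the Bloch transform. Parseval's identity gives

$$
\int_0^1\|\tilde\chi\|\,\|\tilde\chi'\|\,d\kappa\le\|\chi\|\,\|\chi'\|.
$$

There are $2L$ such families, so the trace norm obeys $\int_0^1\|\partial_\kappa G\|_1\,d\kappa\le4\pi L$.

Under (2), $\partial_\theta$ becomes the derivative with respect to the dual twist. Applying the last bound to the dual model, and averaging the diagonal entries over sites, gives

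$$
\int_0^1|g'|\,d\theta\le\frac1L\iint\|\partial_\theta G\|_1\,d\theta\,d\kappa\le4\pi.\tag{B2}
$$

The Denjoy-Koksma inequality [16] states that if $|\beta-p/q|\le q^{-2}$ with $p,q$ coprime, then

$$
\Big|\sum_{j=0}^{q-1}g(\theta+j\beta)-q\int_0^1 g\Big|\le{\rm Var}(g)
$$

for every $\theta$. It applies to every Fibonacci number $q\le L$. By (B1) and (B2), any $q$ consecutive values $g_j$ have sum at least $15-4\pi>2$.

*Decay.* Let $\Phi=\mathcal G\chi$, with $\chi$ supported on sites $\le y$, and take $j\ge y$. Both $\Phi$ and $\mathcal G|j\rangle$ are square summable and solve the homogeneous equation at energy $E+i\omega$ on sites $>j$. Such a solution is determined on $[j,\infty)$ by its value at $j$, because the half-line operator has real spectrum.

The two vectors are therefore proportional on $[j,\infty)$. Since $|\mathcal G(j,j)|\ge g_j$ and $\|\mathcal G|j\rangle\|^2=g_j$,

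$$
|\Phi_j|^2\ge\frac{|\mathcal G(j,j)|^2}{g_j}\sum_{x\ge j}|\Phi_x|^2\ge g_j\sum_{x\ge j}|\Phi_x|^2 .
$$

Each step to the right thus multiplies the tail weight by at most $1-g_j\le e^{-g_j}$. The lower bound on sums of $g_j$ proves (4).

*Dependence on the phase.* Divide the chain into blocks of length $q$. Write $X=qX_1+X_0$, where $X_1$ is the block index up to a constant and $\|X_0\|\le q/2$. By (4), the $d$th block diagonal of $\mathcal G$ has norm at most $e^{1-|d|}$. Therefore

$$
\|\partial_\kappa G\|\le2\pi\|[X,\mathcal G]\|\le2\pi q\Big(1+2\sum_{d\ge1}de^{1-d}\Big)<40q .
$$

The dual model has the same spectrum and so satisfies the same hypothesis. This gives $\|\partial_\theta G\|\le40q$ for all $(\theta,\kappa)$, which is (5). ∎

## Appendix C: Proof of Lemma 4

We first take $x$ uniform on an arc of length at least $K/Q_n$, which may be the whole circle. We allow the teeth of the combs to have any half-width between $r_k/2$ and $3r_k/2$.

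Subdivide the arc successively for $k=n,n-1,\dots,1$. At step $k$, cut each arc into pieces with lengths between $r_k/8$ and $r_k/4$. Each arc being cut at this step has length $l\ge K/(8Q_k)$.

By (F1) and (F2), the centers of a comb of scale $k$ are $1/(6Q_k)$-separated, and every arc of length $16/Q_k$ contains one. The teeth are disjoint. The arc being cut therefore contains at least $lQ_k/32$ whole teeth and meets at most $7lQ_k$ teeth.

Each whole tooth contains a piece of length at least $r_k/8$. The pieces meeting a given tooth have total length at most $7r_k/2$. Conditional on all earlier steps, the piece containing $x$ thus lies inside the comb with probability at least $\delta/256$, and meets it with probability at most $25\delta$. Revealing the pieces in order gives both stochastic comparisons.

A uniform point among at least $M$ consecutive grid points is obtained by rounding a uniform point of an arc of length at least $M/L\ge K/Q_n$. Rounding moves the point by at most $1/(2L)\le r_k/2$. The grid statement follows by using half-width $r_k/2$ for the lower comparison and $3r_k/2$ for the upper one. ∎
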